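\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cb}{\boldsymbol c}
\newcommand{\zb}{\boldsymbol z}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

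\begin{document}

\title[Hilbert's tenth problem for Frobenius polynomials]{Hilbert's tenth problem for the Frobenius polynomials\\ of a curve and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode every recursively enumerable set in polynomial relations among the coefficients of the Frobenius polynomials of one curve over $\Q$, namely $y^{61}=x(1-x)$. We give three applications. First, under Bouniakowsky's conjecture, no algorithm decides whether a given relation holds at some prime, or at infinitely many primes. Second, under the same conjecture, no algorithm decides whether a scheme of finite type over $\Z$ has at least as many points as another one over every finite field. Third, by a simpler variant of the encoding and with no hypothesis, no algorithm decides whether a linear inequality between numbers of solutions of congruences holds for all squarefree moduli.
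\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

Let $\ell$ be an odd prime, and let $C$ be the smooth projective curve over $\Q$ with affine equation
\begin{equation}\label{equation: curve}
y^\ell=x(1-x)\,.
\end{equation}
It has genus $g=(\ell-1)/2$ and good reduction away from $\ell$. For a prime power $q$ prime to $\ell$, write the numerator of the zeta function of $C$ over $\F_q$ as
$$
\prod_{i=1}^{2g}(1-\pi_iT)=1+c_1(q)T+\dots+c_{2g}(q)T^{2g}\,,
$$
and set $\cb(q):=(c_1(q),\dots,c_{2g}(q))\in\Z^{2g}$. The $L$-function of $C$ is that of a Hecke character \cite{Wei52}, so the Sato--Tate conjecture holds for $C$ and the statistics of $\cb(p)$ are known, as $p$ runs over the primes.

Equidistribution does not see sets of primes of density zero. These are the subject of conjectures of Lang--Trotter type \cite{LT76}, whose qualitative form concerns the following question: given a polynomial $F$ with integer coefficients, does
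\begin{equation}\label{equation: relation}
F(\cb(p))=0
\end{equation}
hold for some prime $p$, or for infinitely many? For a prescribed Frobenius trace on an elliptic curve, the expected answer is positive unless there is a congruence obstruction. In this paper we show that a standard conjecture on primes rules out any effective criterion for \eqref{equation: relation}, even though the curve is fixed.

Call $f\in\Z[w]$ \emph{admissible} if it is irreducible over $\Q$, its leading coefficient is positive, and no prime divides all of its values on $\Z$. Bouniakowsky's conjecture (Conjecture~\ref{conjecture: B}) asserts that such a polynomial takes infinitely many prime values. Our main theorem does not depend on it.

\begin{theorem}\label{theorem: main}
Let $\ell\geq 61$ be a prime and let $S\subseteq\N$ be recursively enumerable. There exists a polynomial $F\in\Z[a,c_1,\dots,c_{2g}]$, nonnegative at all real points, with the following properties for every $a\in\N$.
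\begin{enumerate}[i)]
\item If $a\notin S$, then $F(a,\cb(q))\neq0$ for every prime power $q$ prime to $\ell$.
\item If $a\in S$, then there is an admissible polynomial $f$ of degree $4g$, with all values prime to $\ell$, such that $F(a,\cb(p))=0$ for every prime $p\in f(\Z)$.
\end{enumerate}
\end{theorem}

The difficulty is that \eqref{equation: relation} has the single unknown $p$, whereas Hilbert's tenth problem needs many independent integer unknowns. We look for them among the coordinates of a generator $\alpha$ of a prime above $p$ in the $\ell$-th cyclotomic field. The Frobenius polynomial does not determine $\alpha$, since it is unchanged when $\alpha$ is multiplied by a real element of norm one. We remove this ambiguity by imposing $\alpha+\overline\alpha=1$. The same equation certifies that $\alpha$ is an algebraic \emph{integer} (Proposition~\ref{proposition: integrality}), a property which polynomial equations do not usually detect. One further equation confines $\alpha$ to a region on which it can be read off from the Frobenius polynomial (Lemma~\ref{lemma: injective}). The background is collected in \S\ref{section: framework} and the proof is given in \S\ref{section: construction}.

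In \S\ref{section: applications} we draw the consequences. The first concerns \eqref{equation: relation}.

\begin{corollary}\label{corollary: LT}
Let $\ell=61$, and assume Bouniakowsky's conjecture in degree $120$. There is no algorithm which, given $F\in\Z[c_1,\dots,c_{60}]$, decides whether \eqref{equation: relation} holds for some prime $p\neq\ell$. There is none which decides whether it holds for infinitely many primes. Moreover, no computable function of $F$ bounds the least such prime when one exists.
\end{corollary}

The second concerns the functions $N_X(q):=\#X(\F_q)$, for $X$ a scheme of finite type over $\Z$.

\begin{corollary}\label{corollary: schemes}
Assume Bouniakowsky's conjecture in degree $120$. There is an integer $d$ such that none of the following properties of a pair $X,Y$ of affine schemes of finite type over $\Z$, of dimension at most $d$, is decidable.
\begin{enumerate}[i)]
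\item $N_X(p)=N_Y(p)$ for some prime $p$ (resp.\ for infinitely many primes $p$).
\item $N_X(q)\geq N_Y(q)$ for all prime powers $q$ (resp.\ for all primes, resp.\ for all large primes).
\end{enumerate}
\end{corollary}

We do not know how to remove the hypothesis from these corollaries (see Remark~\ref{remark: hypothesis}). No hypothesis is needed once the modulus may have several prime factors.

\begin{theorem}\label{theorem: squarefree}
There is no algorithm which, given affine schemes $X_1,\dots,X_k$ of finite type over $\Z$ and integers $b_1,\dots,b_k$, decides whether $\sum_i b_i\,\#X_i(\Z/n\Z)\geq0$ for every squarefree $n\geq1$.
\end{theorem}

These results contrast with Ax's theorem \cite{Ax68} that the first-order theory of finite fields is decidable. In particular, one can decide whether $N_X(q)>0$ for all $q$. Johnson \cite{Joh19} has studied the extension of this theory by counting modulo a fixed integer, and Hrushovski \cite{Hru19} has proved decidability, in continuous logic, after adding an additive character. Identities between point counts are also rigid: if $N_X(p)=N_Y(p)$ on a set of primes of density one, then this holds for all large $p$ \cite[Chap.~1]{Ser12}. We have not found the decision problems of Corollaries~\ref{corollary: LT} and~\ref{corollary: schemes} treated in the literature.

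The closest precedents that we know are in other settings. Bateman, Jockusch, and Woods \cite{BJW93} deduced from the linear case of Schinzel's hypothesis that the additive theory of the natural numbers with a predicate for the primes is undecidable. Ioannidis and Ramakrishnan \cite{IR95} and Hatami and Norine \cite{HN11} reduced Hilbert's tenth problem to linear inequalities between homomorphism counts and between homomorphism densities, respectively. There the quantifier runs over all finite structures or graphs, which carry many independent parameters. Our normalization $\alpha+\overline\alpha=1$ is the higher degree form of the condition defining Mazur's anomalous primes \cite{Maz72} for an elliptic curve with complex multiplication. The link between those primes and prime values of quadratic polynomials is classical.

\subsection*{Notation and terminology}
The set $\N$ contains $0$. We write $\zeta=e^{2\pi i/\ell}$, $E=\Q(\zeta)$, $\OO=\Z[\zeta]$, and $\fl=(1-\zeta)$. The norm of an element or fractional ideal of $E$ is denoted by $\Nm$. The group $G=\Gal(E/\Q)$ consists of the automorphisms $\sigma_j\colon\zeta\mapsto\zeta^j$, and $\iota=\sigma_{-1}$ is complex conjugation. The action of $\Z[G]$ on a multiplicative group is written exponentially. In \S\ref{section: construction}, implied constants depend only on $\ell$. An affine scheme is given to an algorithm by a list of equations.

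\section{Arithmetic framework}\label{section: framework}

In this section we recall the facts on Jacobi sums and Diophantine sets that we need, and we state the conjecture used in the corollaries.

\subsection{Jacobi sums}
Define
$$
\theta:=\sum_{0<j<\ell/2}\sigma_j^{-1}\in\Z[G]\,,\qquad\text{so that}\qquad(1+\iota)\theta=\sum_{\sigma\in G}\sigma\,.
$$
For $q\equiv1\pmod\ell$ and a character $\chi$ of $\F_q^\times$ of order $\ell$, put
$$
J(\chi):=-\sum_{x\neq0,1}\chi(x(1-x))\in\OO\,.
$$
Note that $\sigma_jJ(\chi)=J(\chi^j)$. The next statement combines the Hasse--Davenport relation with Stickelberger's theorem; see \cite{Wei49}, \cite{Wei52}, or \cite[Chaps.~11 and~14]{IR90}.

\begin{proposition}\label{proposition: Jacobi}
Let $q\equiv1\pmod\ell$ be a prime power.
\begin{enumerate}[i)]
\item The Frobenius eigenvalues of $C$ over $\F_q$ are the $2g$ numbers $J(\chi)$, and $|J(\chi)|=\sqrt q$.
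\item For each $\chi$ there is an integral ideal $\fb$ of norm $q$ such that $(J(\chi))=\fb^\theta$.
\item For each prime ideal $\fp$ of norm $q$ there is a $\chi$ such that $(J(\chi))=\fp^\theta$.
\end{enumerate}
\end{proposition}

We also need the nondegeneracy of the CM type of $C$, which goes back to Kubota \cite{Kub65}.

\begin{lemma}\label{lemma: nondegenerate}
The element $\theta$ acts injectively on every $\Z[G]$-module without $\Z$-torsion on which $\iota$ acts as $-1$.
\end{lemma}

\begin{proof}
For an odd Dirichlet character $\psi$ modulo $\ell$, we have
$$
\sum_{0<j<\ell/2}\psi(j)=(\overline\psi(2)-2)B_{1,\psi}\,,\qquad B_{1,\psi}=\frac1\ell\sum_{0<j<\ell}j\psi(j)\,.
$$
This is nonzero, because $B_{1,\psi}$ is a nonzero multiple of $L(1,\overline\psi)$. Hence $\theta$ is a unit of $\Q[G]/(1+\iota)$.
\end{proof}

\subsection{Diophantine sets}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat70}, every recursively enumerable $S\subseteq\N$ is Diophantine. We use Matiyasevich's nine unknowns theorem, proved in \cite{Jon82}: there is a polynomial $P_1\in\Z[a,x_1,\dots,x_9]$ such that, for $a\in\N$, we have $a\in S$ if and only if $P_1(a,\cdot)$ has a zero in $\N^9$. We need a version which tolerates small denominators.

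\begin{lemma}\label{lemma: Diophantine}
Let $S\subseteq\N$ be recursively enumerable. There is a polynomial $P\in\Z[a,z_1,\dots,z_{28}]$, nonnegative at all real points, such that for $a\in\N$:
\begin{enumerate}[i)]
\item if $a\in S$, then $P(a,\cdot)$ has a zero in $\Z^{28}$;
\item if $P(a,\cdot)$ has a zero in $M^{-1}\Z^{28}$ for some squarefree $M$, then $a\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the three squares theorem applied to $4n+1$, the values of $x^2+y^2+z^2+z$ on $\Z^3$ are exactly the $n\in\N$. Substituting this expression for each unknown of $P_1$, we get $P_2\in\Z[a,z_1,\dots,z_{27}]$ such that $P_2(a,\cdot)$ has an integer zero if and only if $a\in S$. Set
$$
P:=P_2^2+\Big(z_{28}-\sum_{j=1}^{27}z_j^{j+1}\Big)^2\,.
$$
Part i) is clear. For ii), suppose that a prime $r$ divides the denominator of one of $z_1,\dots,z_{27}$, and let $j$ be the largest such index. All the $z_i$ have $r$-adic valuation at least $-1$. Hence the sum has valuation exactly $-(j+1)\leq-2$, and it cannot equal $z_{28}$. So $z_1,\dots,z_{27}$ are integers, and $a\in S$.
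\end{proof}

\subsection{Prime values of polynomials}
The following is used only for Corollaries~\ref{corollary: LT} and~\ref{corollary: schemes}.

\begin{conjecture}[Bouniakowsky]\label{conjecture: B}
If $f\in\Z[w]$ is admissible, then $f(\Z)$ contains infinitely many primes.
\end{conjecture}

\section{Construction of the relation}\label{section: construction}

In this section we prove Theorem~\ref{theorem: main}, so $g\geq30$. In \S\ref{section: paraboloid} we define a polynomial map $\Phi$ which imitates the passage from a generator of a prime ideal to a Frobenius polynomial, and we find a real paraboloid on which it is injective. In \S\ref{section: fibers} we show that the fibers of $\Phi$ over Frobenius polynomials consist of real points. In \S\ref{section: integrality} we show that their rational points come from algebraic integers. These steps are assembled in \S\ref{section: proof}.

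\subsection{A paraboloid in the cyclotomic field}\label{section: paraboloid}
Identify $E\otimes\C$ with the algebra $\C^G$ by means of $\alpha\mapsto(\sigma\alpha)_{\sigma\in G}$. The action of $G$ extends $\C$-linearly, by $(\tau x)_\sigma=x_{\sigma\tau}$, and so does the norm, by $\Nm(x)=\prod_\sigma x_\sigma$. We write $x^*:=\iota x$. The real subspace $E\otimes\R$ consists of those $x$ for which $x^*_\sigma=\overline{x_\sigma}$ for all $\sigma$.

The elements $\zeta,\dots,\zeta^{\ell-1}$ form a basis of $\OO$. Therefore
$$
\lambda_j:=\zeta^j-\zeta^{-j}\,,\qquad j=1,\dots,g\,,
$$
form a basis of $\{b\in\OO : \overline b=-b\}$. Each $\lambda_j$ generates the ideal $\fl$, has norm $\ell$, and has trivial stabilizer in $G$. The element $\alpha_0:=\zeta/(1+\zeta)$ is a unit of $\OO$ with $\alpha_0+\overline\alpha_0=1$.

Let $M$ be the product of the primes $r\leq4g$ other than $\ell$, and let $m:=\ell(\ell-1)$. For $\zb\in\C^g$, define
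$$
\alpha(\zb):=\alpha_0+M\sum_{j=1}^gz_j\lambda_j\,,\qquad\Psi(\zb):=\alpha(\zb)^{m\theta}\,.
$$
The map $\zb\mapsto\alpha(\zb)$ is an affine isomorphism, defined over $\Q$, from $\C^g$ onto $\{\alpha\in\C^G:\alpha+\alpha^*=1\}$. Define $\Phi=(\Phi_1,\dots,\Phi_{2g})$ by
$$
\prod_{\sigma\in G}(1-\Psi(\zb)_\sigma T)=1+\Phi_1(\zb)T+\dots+\Phi_{2g}(\zb)T^{2g}\,.
$$
The left side is a norm from $E[\zb,T]$, so the $\Phi_k$ are polynomials with rational coefficients. To know $\Phi(\zb)$ is to know the multiset of coordinates of $\Psi(\zb)$.

Suppose that $\alpha=\alpha(\zb)$ has no zero coordinate, and put $u=\alpha/\alpha^*$. Then
\begin{equation}\label{equation: identities}
1+u=\frac1{\alpha^*}\,,\qquad\frac{\Psi(\zb)}{\Psi(\zb)^*}=u^{m\theta}\,,\qquad\Psi(\zb)\Psi(\zb)^*=\Nm(\alpha)^m\,.
\end{equation}

\begin{lemma}\label{lemma: injective}
If $B$ is large enough in terms of $\ell$, then $\Phi$ is injective on the set of $\zb\in\R^g$ satisfying
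\begin{equation}\label{equation: paraboloid}
z_g=B(1+z_1^2+\dots+z_{g-1}^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zb\in\R^g$ satisfy \eqref{equation: paraboloid}, and put $b=\alpha(\zb)-\frac12$. Then $b^*=-b$ and the coordinates of $b$ are purely imaginary. Since $1\leq z_g/B$ and $|z_j|\leq z_g/B$ for $j<g$, we have
$$
b=Mz_g\big(\lambda_g+O(1/B)\big)\,.
$$
So for large $B$ every coordinate of $b$ is large. Working in each coordinate with the principal logarithm, we may write
$$
u=\frac{\frac12+b}{\frac12-b}=-\exp(\eta)\,,\qquad
\eta:=\log\frac{1+1/(2b)}{1-1/(2b)}=\frac1{Mz_g}\big(\lambda_g^{-1}+O(1/B)\big)\,.
$$
Here $\eta^*=-\eta$ and $\eta$ has purely imaginary coordinates. Let $\mu:=\theta\cdot\lambda_g^{-1}\in E$, for the additive action of $\theta$. Then
\begin{equation}\label{equation: direction}
\theta\eta=\frac1{Mz_g}\big(\mu+O(1/B)\big)\,.
\end{equation}

The coordinates of $\mu$ are purely imaginary and pairwise distinct. Indeed, if $\tau\mu=\mu$, then $\theta$ kills $\tau\lambda_g^{-1}-\lambda_g^{-1}$. By Lemma~\ref{lemma: nondegenerate} this gives $\tau\lambda_g=\lambda_g$, and so $\tau=1$. Hence, for large $B$, \eqref{equation: direction} shows that the real numbers $t_\sigma:=m(\theta\eta)_\sigma/i$ lie in $(-\pi,\pi)$, are pairwise distinct, and are ordered in the same way as the numbers $\mu_\sigma/i$. This order does not depend on $\zb$.

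As $m$ is even and $\Psi(\zb)\in E\otimes\R$, the second identity in \eqref{equation: identities} reads
$$
\Psi(\zb)_\sigma/\overline{\Psi(\zb)_\sigma}=e^{it_\sigma}\,.
$$
Thus $\Phi(\zb)$ determines the set $\{t_\sigma\}_\sigma$. Since the order is known, it determines the vector $\theta\eta$. By Lemma~\ref{lemma: nondegenerate} it determines $\eta$, and therefore $u$. The first identity in \eqref{equation: identities} then recovers $\zb$.
\end{proof}

From now on, $B$ is a fixed power of $2$ for which the lemma holds.

\subsection{Fibers over Frobenius polynomials}\label{section: fibers}
Let $q$ be a prime power prime to $\ell$. Then $q^m\equiv1\pmod\ell$, so Proposition~\ref{proposition: Jacobi} applies over $\F_{q^m}$.

\begin{lemma}\label{lemma: fibers}
\leavevmode
\begin{enumerate}[i)]
\item Every sequence $(\zb_k)$ in $\C^g$ with $\Phi(\zb_k)\to\cb(q^m)$ is bounded.
\item Every $\zb\in\C^g$ with $\Phi(\zb)=\cb(q^m)$ lies in $\R^g$.
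\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_k=\alpha(\zb_k)$. By continuity of roots, $|\Psi(\zb_k)_\sigma|\to q^{m/2}$ for every $\sigma$. As $(\alpha_k)_\sigma$ is a factor of $\Psi(\zb_k)_\sigma$, we may assume that $\alpha_k$ has no zero coordinate. Put $u_k=\alpha_k/\alpha_k^*$ and $y_k=(\log|(u_k)_\sigma|)_\sigma\in\R^G$. Then $y_k^*=-y_k$, and \eqref{equation: identities} gives
$$
\theta y_k\to0\,,\qquad|\Nm(\alpha_k)|\to q\,.
$$
By Lemma~\ref{lemma: nondegenerate}, $\theta$ is invertible on the finite dimensional space $\{y\in\R^G:y^*=-y\}$. Therefore $y_k\to0$. The identity $1+u_k=1/\alpha_k^*$ now shows that, for large $k$, all coordinates of $\alpha_k$ have absolute value at least $1/3$. Their product is bounded, so each of them is bounded. This proves i).

For ii), apply the same argument to the constant sequence. With $\alpha=\alpha(\zb)$, it gives $|u_\sigma|=1$, that is, $|\alpha_\sigma|=|1-\alpha_\sigma|$ for every $\sigma$. Hence $\alpha_\sigma$ has real part $1/2$, and $\alpha^*_\sigma=1-\alpha_\sigma=\overline{\alpha_\sigma}$. So $\alpha\in E\otimes\R$ and $\zb\in\R^g$.
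\end{proof}

\subsection{Integrality}\label{section: integrality}

\begin{proposition}\label{proposition: integrality}
Let $q$ be a prime power prime to $\ell$, and let $\zb\in\Q^g$ satisfy $\Phi(\zb)=\cb(q^m)$. Then $\alpha(\zb)\in\OO$ and $\Nm(\alpha(\zb))=q$. In particular, $\zb\in M^{-1}\Z^g$.
\end{proposition}

\begin{proof}
Put $\alpha=\alpha(\zb)\in E$. By hypothesis, $\alpha^{m\theta}$ is a Frobenius eigenvalue of $C$ over $\F_{q^m}$. Multiplying it by its complex conjugate gives $\Nm(\alpha)^m=q^m$. Norms of nonzero elements of $E$ are positive, so $\Nm(\alpha)=q$.

By Proposition~\ref{proposition: Jacobi}, we have $(\alpha)^{m\theta}=\fb^\theta$ for an integral ideal $\fb$ of norm $q^m$. Divide this equality by its conjugate, and apply Lemma~\ref{lemma: nondegenerate} to the group of fractional ideals inverted by $\iota$. We obtain
\begin{equation}\label{equation: ideals}
(\alpha/\overline\alpha)^m=\fb/\overline\fb\,.
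\end{equation}
Let $\fc$ be the fractional ideal generated by $\alpha$ and $\overline\alpha$. Then $(\alpha)=\fc\fn$ and $(\overline\alpha)=\fc\overline\fn$, where $\fn$ and $\overline\fn$ are coprime integral ideals. By \eqref{equation: ideals} we have $\fn^m\overline\fb=\overline\fn^m\fb$. Hence $\fn^m$ divides $\fb$, and $\Nm(\fn)\leq q$. Therefore
$$
\Nm(\fc)=q/\Nm(\fn)\geq1\,.
$$
On the other hand, $\fc$ contains $\alpha+\overline\alpha=1$, so $\fc\supseteq\OO$ and $\Nm(\fc)=[\fc:\OO]^{-1}$. It follows that $\fc=\OO$, and thus $\alpha\in\OO$.

Finally, $\alpha-\alpha_0=\sum_jMz_j\lambda_j$ lies in $\OO$ and is negated by complex conjugation. So every $Mz_j$ is an integer.
\end{proof}

In the other direction we have the following.

\begin{lemma}\label{lemma: primes}
Let $\zb\in\Z^g$. Then $\Nm(\alpha(\zb))$ is prime to $\ell M$. If it is a prime $p$, then $\Phi(\zb)=\cb(p^m)$.
\end{lemma}

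\begin{proof}
The element $\alpha=\alpha(\zb)$ is congruent to the unit $\alpha_0$ modulo $M\fl$, which gives the first assertion. Suppose that $\Nm(\alpha)=p$. Then $(\alpha)$ is a prime ideal of norm $p\neq\ell$, so $p\equiv1\pmod\ell$. By Proposition~\ref{proposition: Jacobi}, there is a character $\chi$ of $\F_p^\times$ such that $J(\chi)/\alpha^\theta$ is a unit. All conjugates of $J(\chi)$ and of $\alpha^\theta$ have absolute value $\sqrt p$. By Kronecker's theorem the unit is a root of unity in $E$, and its order divides $2\ell$. As $2\ell$ divides $m$, we get $\Psi(\zb)=J(\chi)^m$. The conjugates of this number are the Frobenius eigenvalues of $C$ over $\F_{p^m}$.
\end{proof}

\subsection{Main theorem}\label{section: proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Let $P$ be given by Lemma~\ref{lemma: Diophantine}. Let $V\subseteq\C\times\C^g$ be the set of $(a,\zb)$ satisfying
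$$
P(a,z_1,\dots,z_{28})=0\,,\qquad z_g=B(1+z_1^2+\dots+z_{g-1}^2)\,.
$$
Let $W\subseteq\C\times\C^{2g}$ be the Zariski closure of $\{(a,\Phi(\zb)):(a,\zb)\in V\}$. It is defined over $\Q$. The image of $V$ is constructible, so $W$ is also its closure in the usual topology.

Let $F_0$ be the sum of the squares of finitely many polynomials with integer coefficients that define $W$. By the theorem on symmetric functions, there is a polynomial map $R$ with integer coefficients such that $\cb(q^m)=R(\cb(q))$ for all $q$. Set
$$
F(a,\cb):=F_0(a,R(\cb))\,.
$$
Then $F$ is nonnegative at real points, and for $a\in\N$ we have
\begin{equation}\label{equation: criterion}
F(a,\cb(q))=0\quad\Longleftrightarrow\quad(a,\cb(q^m))\in W\,.
\end{equation}

We first prove i). Suppose that $F(a,\cb(q))=0$. By \eqref{equation: criterion}, there are points $(a_k,\zb_k)\in V$ with $a_k\to a$ and $\Phi(\zb_k)\to\cb(q^m)$. By part i) of Lemma~\ref{lemma: fibers}, a subsequence converges. Hence the set
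$$
\Sigma:=\{\zb\in\C^g:(a,\zb)\in V,\ \Phi(\zb)=\cb(q^m)\}
$$
is nonempty. Its points are real by part ii) of the same lemma, and they satisfy \eqref{equation: paraboloid}. By Lemma~\ref{lemma: injective}, $\Sigma$ consists of a single point $\zb$. The equations defining $\Sigma$ have rational coefficients, so $\zb$ is fixed by every automorphism of $\C$ and lies in $\Q^g$. Proposition~\ref{proposition: integrality} gives $\zb\in M^{-1}\Z^g$. As $M$ is squarefree, Lemma~\ref{lemma: Diophantine} shows that $a\in S$.

We now prove ii). Let $a\in S$, and choose integers $z_1,\dots,z_{28}$ with $P(a,z_1,\dots,z_{28})=0$. Complete them to a point $\zb(w)$ by taking $z_{29}=w$, taking $z_j=0$ for $29<j<g$, and defining $z_g$ by \eqref{equation: paraboloid}. This is possible because $g\geq30$. Then $(a,\zb(w))\in V$ for all $w$, and
\begin{equation}\label{equation: quadratic}
\alpha(\zb(w))=\alpha_1+M\lambda_{29}\,w+MB\lambda_g\,w^2\,,
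\end{equation}
where $\alpha_1\in\OO$ is congruent to $\alpha_0$ modulo $\fl$. Define
$$
f(w):=\Nm(\alpha(\zb(w)))\in\Z[w]\,.
$$
This polynomial has degree $4g$ and leading coefficient $(MB)^{2g}\ell>0$. By Lemma~\ref{lemma: primes} and \eqref{equation: criterion}, its values are prime to $\ell$, and $F(a,\cb(p))=0$ for every prime $p\in f(\Z)$. It remains to check that $f$ is admissible.

Since $\ell$ does not divide $MB$, the three coefficients in \eqref{equation: quadratic} have $\fl$-adic valuations $0$, $1$, and $1$. By the Newton polygon, a root $w_0$ of \eqref{equation: quadratic} has $\fl$-adic valuation $-1/2$. As $(\ell)=\fl^{2g}$, its $\ell$-adic valuation is $-1/(4g)$. Hence $[\Q(w_0):\Q]\geq4g$. Since $f(w_0)=0$, the polynomial $f$ is irreducible over $\Q$.

Finally, let $r$ be a prime. If $r\leq4g$, then $r$ divides $\ell M$, and it divides no value of $f$ by Lemma~\ref{lemma: primes}. If $r>4g$, then $r$ does not divide the leading coefficient of $f$. So $f$ has at most $4g<r$ roots modulo $r$, and some value is prime to $r$.
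\end{proof}

\begin{remark}\label{remark: hypothesis}
The proof of i) shows that every prime $p$ with $F(a,\cb(p))=0$ is the norm of some $\alpha\in\OO$ with $\alpha+\overline\alpha=1$. For $\ell=3$, such norms are the numbers $3h^2+3h+1$. To our knowledge, there is no $\ell$ for which infinitely many of them have been proved to be prime. This is where our method stops short of unconditional undecidability at prime moduli.
\end{remark}

\section{Applications}\label{section: applications}

In this section we prove the three undecidability statements of the introduction. The first two follow from Theorem~\ref{theorem: main}. The third combines Lemma~\ref{lemma: Diophantine} with a theorem on Gaussian primes. Throughout, $S\subseteq\N$ is a fixed recursively enumerable set that is not recursive. We take $\ell=61$, so that $4g=120$, and we fix $F$ as in Theorem~\ref{theorem: main}.

\subsection{Problems of Lang--Trotter type}

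\begin{proof}[Proof of Corollary~\ref{corollary: LT}]
The polynomial $F(a,\cdot)$ is computable from $a$. By Theorem~\ref{theorem: main} and Conjecture~\ref{conjecture: B}, the set of primes $p\neq\ell$ with $F(a,\cb(p))=0$ is empty if $a\notin S$ and infinite if $a\in S$. An algorithm for either question would therefore decide membership in $S$. So would a computable bound on the least prime, because $\cb(p)$ is computable from $p$.
\end{proof}

\subsection{Comparison of point counts}

\begin{proof}[Proof of Corollary~\ref{corollary: schemes}]
Let $U$ be the affine scheme over $\Z[1/\ell]$ defined by \eqref{equation: curve}. Each fiber of $U$ is the complement of one rational point in the corresponding fiber of $C$. Let $U^{(k)}$ be the quotient of $U^k$ by the symmetric group. It is affine of finite type, and its $\F_q$-points are the effective divisors of degree $k$ on $U_{\F_q}$. Hence, for $q$ prime to $\ell$,
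$$
\sum_{k\geq0}N_{U^{(k)}}(q)T^k=\frac{1+c_1(q)T+\dots+c_{2g}(q)T^{2g}}{1-qT}\,,
$$
and so
$$
c_k(q)=N_{U^{(k)}}(q)-N_{\mathbb A^1\times U^{(k-1)}}(q)\,.
$$

Substitute these expressions in $F(a,\cb(q))$ and expand. Sums and products of point counts are the point counts of disjoint unions and products. Collecting terms according to their sign, we obtain affine schemes $X_a$ and $Y_a$ over $\Z[1/\ell]$ with
$$
N_{X_a}(q)-N_{Y_a}(q)=F(a,\cb(q))\qquad\text{for $q$ prime to $\ell$.}
$$
They are computable from $a$, and their dimensions are bounded independently of $a$. Replace $X_a$ by $X_a\sqcup\Spec\F_\ell$, so that the difference equals $1$ when $q$ is a power of $\ell$.

If $a\notin S$, then $N_{X_a}(q)\geq N_{Y_a}(q)+1$ for all prime powers $q$. If $a\in S$, then $N_{X_a}(p)=N_{Y_a}(p)$ for infinitely many primes $p$. The pairs $(X_a,Y_a)$ therefore prove i), and the pairs $(X_a,Y_a\sqcup\Spec\Z)$ prove ii).
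\end{proof}

\subsection{Squarefree moduli}
We use the following theorem of Fouvry and Iwaniec \cite[Thm.~1]{FI97}. Let $\chi_4$ be the nontrivial character modulo $4$, let $\Lambda$ be the von Mangoldt function, and let $(\beta_x)$ be complex numbers with $|\beta_x|\leq1$. Then, for every $A>0$,
\begin{equation}\label{equation: FI}
\sum_{x^2+y^2\leq H}\beta_x\Lambda(x^2+y^2)=\sum_{x^2+y^2\leq H}\beta_x\prod_{p\nmid x}\Big(1-\frac{\chi_4(p)}{p-1}\Big)+O_A\Big(\frac{H}{(\log H)^A}\Big)\,,
\end{equation}
where $x$ and $y$ run over positive integers.

\begin{lemma}\label{lemma: Gaussian}
Let $\mathcal E$ be the set of odd $x\geq1$ for which there are fewer than $29$ primes of the form $x^2+y^2$. Then $\mathcal E$ has density zero.
\end{lemma}

\begin{proof}
Apply \eqref{equation: FI} with $A=2$ to the characteristic function of $\mathcal E$. The left side, including the contribution of proper prime powers, is $O(H^{2/3})$. The product on the right is $\gg\prod_{p\mid x}(1-1/p)\gg1/\log H$. Each $x\leq\sqrt H/2$ occurs with $\gg\sqrt H$ values of $y$. Hence $\#(\mathcal E\cap[1,\sqrt H/2])=O(\sqrt H/\log H)$.
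\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: squarefree}]
Let $D$ be the affine curve $y^2=x^3-x$ over $\Z$, and put $t(p):=p-N_D(p)$. Classically, $t(p)=\pm2x$ if $p\equiv1\pmod4$ and $p=x^2+y^2$ with $x$ odd, and $t(p)=0$ for all other primes \cite[Chap.~18]{IR90}. In particular $t(p)$ is always even.

Let $P$ be as in Lemma~\ref{lemma: Diophantine}. For $a\in\N$, define
$$
Q_a(t_0,\dots,t_{28}):=K\prod_{\rho,\,\varepsilon}P\Big(a,\frac{\varepsilon_1t_{\rho(1)}-\varepsilon_0t_{\rho(0)}}4,\dots,\frac{\varepsilon_{28}t_{\rho(28)}-\varepsilon_0t_{\rho(0)}}4\Big)\,.
$$
Here $\rho$ runs over the permutations of $\{0,\dots,28\}$, the vector $\varepsilon$ runs over $\{\pm1\}^{29}$, and $K$ is a power of $4$ that clears denominators. The polynomial $Q_a$ is symmetric, has integer coefficients, and is nonnegative at real points.

We claim that $a\in S$ if and only if $Q_a(t(p_0),\dots,t(p_{28}))=0$ for some distinct primes $p_0,\dots,p_{28}$. Such a zero gives a zero of $P(a,\cdot)$ in $\frac12\Z^{28}$, so that $a\in S$. Conversely, let $(z_1,\dots,z_{28})$ be an integer zero of $P(a,\cdot)$, and put $z_0=0$. By Lemma~\ref{lemma: Gaussian}, there is an odd $x$ such that all the numbers $x+2z_j$ exceed $1$ and lie outside $\mathcal E$. We can then choose distinct primes $p_j=(x+2z_j)^2+y_j^2$. They satisfy $t(p_j)=\pm2(x+2z_j)$, so one factor of $Q_a$ vanishes. This proves the claim.

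The function $Q_a(t(p_0),\dots,t(p_{28}))-1$ is given by a symmetric tensor in $L^{\otimes29}$, where $L$ is the $\Q$-span of finitely many functions $p\mapsto p^iN_D(p)^j$. The nonnegative integral combinations $v$ of these functions are point counts of affine schemes. They are Zariski dense in $L$, so the tensors $v^{\otimes29}$ span the symmetric tensors. For squarefree $n$ we have $\#X(\Z/n\Z)=\prod_{p\mid n}N_X(p)$. By linear algebra we can therefore compute, from $a$, affine schemes $X_i$ and rational numbers $b_i$ such that
$$
\sum_ib_i\,\#X_i(\Z/n\Z)=Q_a(t(p_0),\dots,t(p_{28}))-1
$$
whenever $n=p_0\cdots p_{28}$ is squarefree.

Let $\omega(n)$ be the number of prime factors of $n$, and consider
$$
h_a(n):=\sum_ib_i\,\#X_i(\Z/n\Z)+\big(2^{\omega(n)}-2^{29}\big)^2\sum_i|b_i|\,\#X_i(\Z/n\Z)\,.
$$
Since $2^{\omega(n)}$ is the number of solutions of $x^2=x$ in $\Z/n\Z$, a positive integer multiple of $h_a$ has the form considered in the theorem. If $\omega(n)\neq29$, then $h_a(n)\geq0$. If $n$ is squarefree and $\omega(n)=29$, then $h_a(n)<0$ exactly when the corresponding value of $Q_a$ is zero. Thus $h_a(n)\geq0$ for all squarefree $n$ if and only if $a\notin S$, and the theorem follows.
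\end{proof}

\end{document}
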